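\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\wt}[1]{\lVert #1\rVert}

\title[Ultimate equivalence and Berstel--Mignotte for words]{Iterated Morphisms, Ultimate Equivalence, and a Berstel--Mignotte Theorem for Words}
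\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{HD0L sequences, ultimate equivalence, equality sets, Skolem--Mahler--Lech theorem, decidability}
\subjclass[2020]{68R15, 68Q42, 11B37, 37P55}

\begin{document}

\begin{abstract}
An HD0L sequence is a sequence of words $\alpha(\phi^n(u))$, where $\phi$ and $\alpha$ are morphisms of free monoids. We show that it is decidable whether two HD0L sequences agree for all but finitely many $n$, and also whether they agree for infinitely many $n$. More precisely, the set of indices at which they agree differs by a finite set from a computable union of residue classes, whose modulus depends only on the sizes of the alphabets. The first result extends a theorem of Culik from D0L sequences to HD0L sequences. The second is the analogue for words of the Berstel--Mignotte theorem on linear recurrences, and it answers in effective form a question of Honkala on equality sets.
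\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Skolem--Mahler--Lech theorem, the zeros of a linear recurrence sequence of integers form a finite union of arithmetic progressions and a finite set. Berstel and Mignotte \cite{BM} proved that the progressions can be computed up to finitely many terms, so that one can decide whether there are infinitely many zeros. If addition of integers is replaced by concatenation of words, then systems of linear recurrences become iterated morphisms, and their solutions are the D0L and HD0L sequences of formal language theory. Whether two such sequences agree at \emph{every} index is decidable. This was shown by Culik and Fri\v{s} \cite{CF} for D0L sequences and by Ruohonen \cite{Ru} for HD0L sequences; see also \cite{Ho00}. Here we determine, effectively, at which \emph{large} indices two HD0L sequences agree.

We write $\NN$ for the non-negative integers and $A^*$ for the free monoid on a finite alphabet $A$. A \emph{system} is a pair of morphisms $\phi\colon A^*\to A^*$ and $\alpha\colon A^*\to B^*$, both of which may erase letters. We put $h_n=\alpha\circ\phi^n$. For $U\in A^*$, the sequence $(h_n(U))_{n\in\NN}$ is an \emph{HD0L sequence}, and it is a \emph{D0L sequence} if $\alpha$ is the identity. Taking a disjoint union of alphabets, we may regard any two HD0L sequences as coming from a single system. Their \emph{equality set} is then
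\[
Z(U,V)=\{n\in\NN : h_n(U)=h_n(V)\}.
\]
Arithmetic progressions are always infinite.

\begin{problem}[HD0L ultimate equivalence]\label{prob:ultimate}
Given a system and $U,V\in A^*$, decide whether $Z(U,V)$ is cofinite.
\end{problem}

For two D0L sequences, this was solved by Culik \cite{Cu} in 1978. To our knowledge, the HD0L case has remained open. The difficulty is to bound the index from which the sequences agree.

\begin{theorem}[Ultimate equivalence]\label{thm:ultimate}
From a system and $U,V\in A^*$ one can compute an $n_0$ such that, if $Z(U,V)$ is cofinite, then it contains every $n\ge n_0$. Problem~\ref{prob:ultimate} is decidable.
\end{theorem}

The periodicity and decidability properties of general equality sets were studied by Honkala \cite{Ho12}. The basic question is open already for D0L sequences.

\begin{problem}[{cf.~\cite{Ho12,Ho17}}]\label{prob:periodic}
Is the equality set of two D0L sequences eventually periodic?
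\end{problem}

Honkala gave a positive answer when the equality set contains an arithmetic progression \cite{Ho17}, and when the alphabet has two letters \cite{Ho18}. We answer the question for all HD0L sequences, bound the period, and compute the periodic part.

\begin{theorem}[Berstel--Mignotte for words]\label{thm:main}
There is a computable function $M$ with the following property. Consider a system with $|A|\le N$, and let $U,V\in A^*$. For each residue class modulo $M(N)$, the set $Z(U,V)$ contains either finitely many or all but finitely many members of the class. It is decidable which of the two alternatives holds.
\end{theorem}

The following is an immediate consequence.

\begin{theorem}[Infinite agreement]\label{thm:infinite}
It is decidable whether two HD0L sequences agree at infinitely many indices. The set of these indices has a rational density, which can be computed.
\end{theorem}

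Encoding words by $2\times2$ matrices turns $Z(U,V)$ into the set of times at which an orbit of a polynomial map lies on a subvariety. This map is in general not \'etale, so the $p$-adic theorem of Bell, Ghioca, and Tucker \cite{BGT} does not apply. Noetherianity propagates equalities forward in time, but Theorem~\ref{thm:ultimate} requires propagating them backward. We therefore use the geometry of words. The two sides of an equation define two self-similar tilings of an interval. We show that their tiles overlap in only finitely many ways, and then reduce the equation to equations in simpler systems, one for each point where two overlaps meet. Overlaps of self-similar tilings were introduced by Solomyak \cite{So} to study pure discrete spectrum.

We do not compute the finitely many exceptional elements of $Z(U,V)$ in Theorem~\ref{thm:main}. As Example~\ref{ex:skolem} recalls, this is at least as hard as Skolem's problem. Example~\ref{ex:group} shows that the same is true of Problem~\ref{prob:ultimate} if free monoids are replaced by free groups.

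\section{Preliminaries on iterated morphisms}\label{sec:prelim}

\subsection{Words as affine maps}
Let $G$ be the algebraic group over $\QQ(t)$ of invertible matrices
$g=\left(\begin{smallmatrix}T(g)&S(g)\\0&1\end{smallmatrix}\right)$.
Identify $B$ with a set of integers, and identify the word $\beta_0\cdots\beta_{l-1}$ with the matrix having $T=t^l$ and $S=\sum\beta_it^i$. This makes $B^*$ a submonoid of $G$. Substitution into the words $\phi(x)$ defines a morphism of varieties $\Phi\colon G^A\to G^A$, and the points $\bx_m=(h_m(x))_{x\in A}$ satisfy $\bx_{m+1}=\Phi(\bx_m)$.

The next lemma is a known Noetherian argument; compare \cite{Ho00} and \cite[Section~2]{BHS}.

\begin{lemma}\label{l:window}
For each closed subset $C\subseteq G^A$ there is an $\ell$ such that $\bx_m,\dots,\bx_{m+\ell}\in C$ implies $\bx_n\in C$ for all $n\ge m$. One can compute $\ell$ from equations for $C$ over $\QQ(t)$.
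\end{lemma}

\begin{proof}
Let $I_\ell$ be the ideal generated by the pullbacks of the equations of $C$ under $\Phi^0,\dots,\Phi^\ell$. There is an $\ell$ with $I_\ell=I_{\ell+1}$, which can be found with Gr\"obner bases. The zero set of this ideal is contained in $C$ and is mapped into itself by $\Phi$.
\end{proof}

\subsection{Normal systems}
The \emph{restriction} of a system to the progression $i+r\NN$ is the system $(\phi^r,h_i)$. A word $v_1\cdots v_l$ has \emph{period} $P\ge1$ if $v_j=v_{j+P}$ whenever $1\le j\le l-P$.

\begin{definition}
A letter $x\in A$ is \emph{branching} if it occurs at least twice in some $\phi^j(x)$. It is \emph{periodic} if the words $h_m(x)$, $m\in\NN$, have a common period. It is \emph{wild} if it is branching and not periodic.
\end{definition}

Our inductions are on the number of wild letters, which does not increase under restriction. We call a system \emph{normal} if the following hold for some $P\ge1$.
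\begin{enumerate}[(N1)]
\item For each $x\in A$, the words $\phi(x)$ and $\phi^2(x)$ contain the same letters. If $x$ is branching, it occurs at least three times in $\phi(x)$.
\item The non-zero eigenvalues of the incidence matrix of $\phi$ generate a torsion-free group $\Gamma$.
\item If $x$ is branching and periodic, then every $h_m(x)$ has period $P$. For every $x\in A$, the residue of $|h_m(x)|$ modulo $P$, and the prefix and suffix of $h_m(x)$ of length $\min(P,|h_m(x)|)$, are independent of $m$.
\end{enumerate}
Restrictions of normal systems are normal.

\begin{lemma}\label{l:normal}
One can compute $i_0$ and $r$ such that the restriction to $i+r\NN$ is normal for every $i\ge i_0$, and one can compute a suitable $P$.
\end{lemma}

\begin{proof}
A sufficiently divisible power of $\phi$ satisfies (N1), since some power of a Boolean matrix is idempotent. It satisfies (N2) if the exponent is divisible by the number of roots of unity in the splitting field of the incidence matrix. So assume (N1) and (N2).

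Let $x$ be branching, and write $\phi(x)=uxv$ with $x$ occurring in $v$. Each $h_m(x)$ is a factor of $h_{m+1}(x)$, so periodicity of $x$ is unaffected by restriction. Every prefix of $h_0(v)h_1(v)h_2(v)\cdots$ is a factor of some $h_m(x)$, and $h_m(x)$ is a factor of $h_n(v)$ for all $n\ge m$. Hence $x$ is periodic if and only if this word is finite or ultimately periodic. It is finite exactly when $h_1(v)$ is empty. Otherwise it is a morphic word, and ultimate periodicity of morphic words is decidable by a theorem of Durand \cite{Du} and Mitrofanov \cite{Mi}.

For any morphism from $B^*$ to a finite monoid, the images of the tuples $(h_m(x))_{x\in A}$ form an orbit of a map on a finite set, which we can compute. The words of period $P$ form a regular language, so we can find $P$ by search. The data in the second sentence of (N3) define a congruence of finite index on $B^*$, so they are constant on suitable computable progressions.
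\end{proof}

For a normal system, let $\cE$ be the ring of sequences $\sum_if_i(m)\gamma_i^m$, where the $f_i$ are polynomials and $\gamma_i\in\Gamma$. It is closed under shifts and partial sums. For $u\in A^*$, the sequence $|h_m(u)|$ agrees with a member of $\cE$ for $m\ge|A|$. Since $\Gamma$ is torsion-free, we have the following.

\begin{theorem}[{Skolem--Mahler--Lech, cf.~\cite{Le}}]\label{thm:SML}
A member of $\cE$ with infinitely many zeros is identically zero.
\end{theorem}

This gives the base of both inductions.

\begin{proposition}\label{prop:tame}
In a normal system without wild letters, an infinite set $Z(U,V)$ contains every $n\ge2|A|$.
\end{proposition}

\begin{proof}
Embed $B^*$ in the free algebra $\ZZ\langle B\rangle$ by the Magnus map $\beta\mapsto1+\beta$. Let $r(x)$ be the number of distinct letters in $x\phi(x)$. We show by induction on $r(x)$ that each coefficient of $h_m(x)$ agrees with a member of $\cE$ for $m\ge|A|+r(x)$.

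If $x$ is branching, then (N3) gives $h_m(x)=\rho^{e_m}\rho'$, where $\rho,\rho'$ are fixed and $e_m$ agrees with a member of $\cE$ for $m\ge|A|$. The coefficients of $\rho^e=\sum_j\binom ej(\rho-1)^j$ are polynomials in $e$, so the claim holds. Otherwise $\phi(x)=u$ or $\phi(x)=uxv$, where by (N1) all letters $y$ of $u$ and $v$ have $r(y)<r(x)$. The first case is immediate. In the second, a coefficient of $h_{m+1}(x)-h_m(x)$ is a polynomial in coefficients of $h_m(u)$ and $h_m(v)$ and in coefficients of $h_m(x)$ of lower degree. The claim follows by summation and induction on the degree.

Now apply Theorem~\ref{thm:SML} to each coefficient of $h_m(U)-h_m(V)$.
\end{proof}

\section{Tilings and their overlaps}\label{sec:overlaps}

In this section the system is normal and has a wild letter.

\subsection{Weights}
Long periodic stretches should not count towards the size of a word, so we define the \emph{weight} of $v=v_1\cdots v_l\in B^*$ by
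\[
\wt v=\#\{j\le l-P : v_j\ne v_{j+P}\}.
\]
Then $\wt u+\wt v\le\wt{uv}\le\wt u+\wt v+P$. By (N3), for $u=x_1\cdots x_l\in A^*$ the non-negative number $\wt{h_m(u)}-\sum_i\wt{h_m(x_i)}$ is independent of $m$. Hence the vector with entries $1$ and $\wt{h_m(x)}$, $x\in A$, is multiplied at each step by a fixed non-negative integer matrix. Its eigenvalues are $1$ and those of the incidence matrix, so $\wt{h_m(u)}$ agrees with a member of $\cE$ for $m\ge|A|$. By (N1), its irreducible diagonal blocks are positive or zero. Perron's theorem therefore shows that each $\wt{h_m(x)}$ is eventually zero or asymptotic to a positive multiple of some $m^\nu\lambda^m$; see \cite[Section~2]{CLR}.

Let $\Lambda_m=m^\nu\lambda^m$ be the largest of these orders of growth. The weight of a wild letter is eventually positive and at least triples at each step, so $\lambda\ge3$. Put
\[
w(u)=\lim_{m\to\infty}\wt{h_m(u)}/\Lambda_m\qquad(u\in A^*).
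\]
These are computable algebraic numbers, $w$ is additive, and $w(\phi(u))=\lambda w(u)$. Let $X$ be the set of letters with $w>0$, and let $Y=A\smallsetminus X$, so that $\phi(Y)\subseteq Y^*$. Let $a$ and $b$ be the minimum and maximum of $w$ on $X$.

For each $x\in X$, the word $\phi(x)$ contains a wild letter of $X$. Indeed, by (N1) it contains a non-empty set $C\subseteq X$ such that, for every $z\in C$, the letters of $X$ in $\phi(z)$ are exactly those of $C$. Since $\lambda>1$, these letters are branching. Since they have positive weight, they are not periodic.

\begin{lemma}\label{l:aperiodic}
Let $z\in X$ be wild, and put $\kappa=a/(3\lambda^2)$. There are $u_1,u_2\in A^*$ such that
\[
\cA_z=\{m\ge2 : h_{m-2}(u_1u_2)\ne h_{m-2}(u_2u_1)\}
\]
is infinite, and such that the following holds for all large $m\in\cA_z$: if $h_m(z)$ is a factor of a power of $\pi\in B^*$, then $\wt\pi\ge\kappa\Lambda_m$.
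\end{lemma}

\begin{proof}
Let $\mathcal R$ be the finite set of words $u$ beginning with $z$ such that $uz$ is a factor of $\phi^2(z)$. Write $\phi(z)=gu_0z\cdots$, where $u_0$ begins with $z$. Then $u_0\in\mathcal R$, and $\phi(u_0)=gu'$ with $u'g\in\mathcal R$.

Suppose that for all large $m$ the words in $h_m(\mathcal R)$ commute, so that they are powers of a primitive word $\rho_m$. As $h_{m+1}(u_0)$ is conjugate to $h_m(u'g)$, we have $|\rho_{m+1}|=|\rho_m|$. But $h_m(z)$ is a prefix of $h_m(u_0)$, so $z$ is periodic, a contradiction. Thus $\cA_z$ is infinite for some $u_1,u_2\in\mathcal R$.

Let $m\in\cA_z$, and let $\pi_0$ be the primitive root of $\pi$. Suppose that $|h_{m-2}(z)|\ge|\pi_0|$. The prefix $\pi_1$ of $h_{m-2}(z)$ of length $|\pi_0|$ occurs in a power of $\pi_0$ only at positions congruent modulo $|\pi_0|$. Hence both words $h_{m-2}(u_i)$ are powers of $\pi_1$, which is impossible. So $h_{m-2}(z)$ is a factor of $\pi^2$, and $\wt{h_{m-2}(z)}\le2\wt\pi+P$.
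\end{proof}

\subsection{Overlaps}
Write $Z=Z(U,V)$. If $Z$ is infinite, then $w(U)=w(V)$, and we assume this equality from now on. Replacing $U,V$ by $xUx,xVx$ with $x\in X$ does not change $Z$, so we also assume that $U$ and $V$ have this form.

A factorization $\phi^k(U)=pxp'$ with $x\in X$ defines a \emph{tile of $U$ of depth $k$}, namely the interval $\lambda^{-k}[w(p),w(px)]$. The tiles of depth $k$ cover $[0,w(U)]$, and those of depth $k+1$ subdivide them. The tiles of $V$ are defined in the same way.

\begin{definition}
An \emph{overlap} $o$ of depth $k$ consists of tiles of depth $k$, given by $\phi^k(U)=pxp'$ and $\phi^k(V)=qyq'$, whose interiors meet. We identify $o$ with the intersection of the two tiles. Its \emph{type} is $(x,y,s)$, where $s=w(q)-w(p)$. Its \emph{size} is the length of $[0,w(x)]\cap[s,s+w(y)]$, and $o$ is \emph{large} if its size is at least $a/3$. For $m\in\NN$ and $\delta\in G$, put
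\[
e_o(m)=h_m(p)^{-1}h_m(q),\qquad \Theta(o,\delta,m)=h_m(p)\,\delta\,h_m(q)^{-1}.
\]
\end{definition}

A \emph{placement} of a pair of words $(u,v)$ is an element $f^{-1}g\in G$, where $fu$ and $gv$ are prefixes of one word. If $\delta$ is a placement, then each of $\delta$ and $u^{-1}\delta v$ is a word or the inverse of a word. If $m+k\in Z$, then $e_o(m)$ is a placement of $(h_m(x),h_m(y))$.

An overlap $o'\subseteq o$ of depth $k+d$ is a \emph{descendant} of $o$, and a \emph{child} if $d=1$. Its prefixes are $\phi^d(p)p_1$ and $\phi^d(q)q_1$, where $p_1$ and $q_1$ are prefixes of $\phi^d(x)$ and $\phi^d(y)$. We call $(p_1,q_1)$ its \emph{address} in $o$. The last entry of its type is
\begin{equation}\label{eq:type}
s'=\lambda^ds-w(p_1)+w(q_1).
\end{equation}
The type of $o$ determines the types and addresses of its descendants. Moreover,
\begin{equation}\label{eq:descend}
\Theta(o,\delta,m+d)=\Theta(o',\delta',m)\quad\Longleftrightarrow\quad \delta=h_m(p_1)\,\delta'\,h_m(q_1)^{-1},
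\end{equation}
and these equalities hold for $\delta=e_o(m+d)$ and $\delta'=e_{o'}(m)$.

\begin{lemma}\label{l:large}
Every tile contains a large overlap of the same depth, and every large overlap has a large child. If $(x,y,s)$ occurs at some depth, then a large type $(x,y',s')$ occurs at that depth, with $|s-s'|$ a sum of at most $2b/a$ values of $w$ on $X$.
\end{lemma}

\begin{proof}
An open interval of length $a\lambda^{-k}$ contains at most one endpoint of depth $k$ from each tiling. It is therefore cut into at most three pieces, one of which lies in a large overlap. This proves the first assertion, and also the second because $\lambda\ge3$. For the third, take a large overlap in the same tile of $U$, and note that $|s-s'|\le2b$.
\end{proof}

\begin{lemma}\label{l:rigid}
From an algebraic number $\epsilon>0$ one can compute $\eta>0$ and $c\in\NN$ with the following property. Let $o,o'$ be overlaps of depths $k,k'$ and types $(x,y,s)$, $(x,y,s')$, where $o$ has size at least $\epsilon$ and $|s-s'|\le\eta$. Then there is a wild $z\in X$ such that $e_o(m)=e_{o'}(m)$ for all large $m$ satisfying $m+k\in Z$, $m+k'\in Z$, and $m-c\in\cA_z$.
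\end{lemma}

\begin{proof}
Choose $c\ge1$ with $2b\lambda^{1-c}\le\epsilon/3$, and choose $\eta<\min(\epsilon/3,\kappa\lambda^{-c})$. The middle third of $o$ contains a tile of $U$ of depth $k+c-1$. It therefore contains a tile of depth $k+c$ whose letter $z$ is wild; say $\phi^c(x)=p_1z\cdots$.

The weight of a prefix of a word is a non-decreasing function of its length. So for large $m$, in each of the two placements, this occurrence of $h_{m-c}(z)$ lies inside $h_m(y)$. The prefixes $v,v'$ of $h_m(y)$ which precede it have weights $(\lambda^{-c}w(p_1)-s+o(1))\Lambda_m$ and $(\lambda^{-c}w(p_1)-s'+o(1))\Lambda_m$. Suppose that $v\ne v'$, say $v'=v\pi$. Then $h_{m-c}(z)$ is a prefix of $\pi h_{m-c}(z)$, hence of a power of $\pi$, while $\wt\pi\le(\eta+o(1))\Lambda_m$. This contradicts Lemma~\ref{l:aperiodic}. Thus $e_o(m)=h_{m-c}(p_1)v^{-1}=e_{o'}(m)$.
\end{proof}

\subsection{Junctions}
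Let $\xi$ be the common endpoint of two consecutive overlaps of some depth. For every $k$ at least that depth, let $o_k^-$ and $o_k^+$ be the overlaps of depth $k$ ending and beginning at $\xi$. The \emph{configuration} at depth $k$ records their types and, for each of $U$ and $V$, whether $\xi$ is an endpoint of a tile of depth $k$.

\begin{lemma}\label{l:junction}
Suppose that the configurations at depths $k$ and $k+d$ coincide, where $d\ge1$. Let $x^\pm,y^\pm$ be the letters of $o_k^\pm$, and let $(p^\pm,q^\pm)$ be the address of $o_{k+d}^\pm$ in $o_k^\pm$. Let $m_j=m_0+jd$, let $\delta_0^\pm$ be a placement of $(h_{m_0}(x^\pm),h_{m_0}(y^\pm))$, and define
\[
\delta_{j+1}^\pm=h_{m_j}(p^\pm)\,\delta_j^\pm\,h_{m_j}(q^\pm)^{-1}.
\]
Then the set of $j\in\NN$ satisfying
\begin{equation}\label{eq:junction}
\Theta(o_k^-,\delta_j^-,m_j)=\Theta(o_k^+,\delta_j^+,m_j)
\end{equation}
is an equality set of a system with fewer wild letters. That system and its equation can be computed from the data.
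\end{lemma}

\begin{proof}
Interchanging $U$ and $V$ inverts each $\delta$ and $\Theta$, so we may assume that $\xi$ is an endpoint of a tile of $U$. The letters $x^-$ and $x^+$ are then separated in $\phi^k(U)$ by a word $g\in Y^*$. Also $p^+\in Y^*$, and $\phi^d(x^-)=p^-x^-r$ with $r\in Y^*$. Put
\[
R_j=h_{m_0}(r)\cdots h_{m_{j-1}}(r),\qquad L_j=h_{m_{j-1}}(p^+)\cdots h_{m_0}(p^+).
\]

Suppose first that $\xi$ is also an endpoint of a tile of $V$. Define $g',r',R'_j,L'_j$ from $V$ in the same way, and put $\varepsilon_j=h_{m_j}(x^-)^{-1}\delta_j^-h_{m_j}(y^-)$. Then \eqref{eq:junction} says that $h_{m_j}(g)\delta_j^+=\varepsilon_jh_{m_j}(g')$. The recursions give $\varepsilon_j=R_j^{-1}\varepsilon_0R'_j$ and $\delta_j^+=L_j\delta_0^+(L'_j)^{-1}$. So \eqref{eq:junction} is equivalent to
\[
R_j\,h_{m_j}(g)\,L_j\,\delta_0^+=\varepsilon_0\,R'_j\,h_{m_j}(g')\,L'_j.
\]
Each of $\delta_0^+$ and $\varepsilon_0$ is a word or the inverse of a word. After moving inverses to the other side, this is an equation between words.

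Suppose next that $\xi$ is interior to a tile of $V$ at both depths, so that $q^-=q^+$. Put $\varepsilon_j=h_{m_j}(x^-)^{-1}\delta_j^-(\delta_j^+)^{-1}$. Then \eqref{eq:junction} says that $h_{m_j}(g)=\varepsilon_j$, and $\varepsilon_j=R_j^{-1}\varepsilon_0L_j^{-1}$. So \eqref{eq:junction} is equivalent to $R_jh_{m_j}(g)L_j=\varepsilon_0$. If $\varepsilon_0$ is not a word, we replace this by a false equation between constant words.

In both cases, consider the system $(\phi^d,h_{m_0})$ on $Y$. Adjoin a fixed letter for each constant word. Adjoin letters $R\mapsto Rr$ and $L\mapsto p^+L$ with empty initial values, and likewise $R'$ and $L'$. This system generates all the sequences in our equation. The new letters are not branching, and the wild letters of $X$ have been removed.
\end{proof}

\section{Ultimate equivalence: Proof of Theorem~\ref{thm:ultimate}}\label{sec:ultimate}

The point of the proof is that an equality at a very large index $n$ contains, deep in its subdivision, overlaps of the words $h_m(x)$ for small $m$.

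\begin{proof}[Proof of Theorem~\ref{thm:ultimate}]
Once $n_0$ is known, Lemma~\ref{l:window} lets us decide whether $Z$ contains all $n\ge n_0$. So it suffices to compute $n_0$, which we do by recursion on the number of wild letters. If we find that $Z$ is not cofinite, we may return any value. By Lemma~\ref{l:normal} and Proposition~\ref{prop:tame}, we may assume that we are in the setting of Section~\ref{sec:overlaps}. The computations below terminate on every input. In proving that their output is correct, we assume that $Z$ is cofinite.

\setcounter{step}{0}
\begin{step}
We compute the set of all types. For an overlap $o$ with prefixes $p,q$, put
\[
\ell_o(m)=|h_m(q)|-|h_m(p)|,\qquad \omega_o(m)=\wt{h_m(q)}-\wt{h_m(p)}.
\]
If two overlaps give the same placement at $m$, then
\begin{equation}\label{eq:same}
\ell_o(m)=\ell_{o'}(m)\quad\text{and}\quad|\omega_o(m)-\omega_{o'}(m)|\le P.
\end{equation}
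Let $o,o'$ be as in Lemma~\ref{l:rigid}. Since $Z$ is cofinite and $\cA_z$ is infinite, \eqref{eq:same} holds for infinitely many $m$. In particular, $\omega_o-\omega_{o'}$ takes one value infinitely often. By Theorem~\ref{thm:SML}, \eqref{eq:same} holds for all $m\ge|A|$, and dividing by $\Lambda_m$ gives $s=s'$.

Taking $\epsilon=a/3$, we see that at most $|X|^2(2b/\eta+1)$ large types occur, over all depths together. Lemma~\ref{l:large} then gives a computable bound $Q$ for the number of all types. Starting from depth $0$, we close the set of types under passing to children, and record one overlap of each type. If more than $Q$ types appear, then $Z$ is not cofinite and we stop.
\end{step}

\begin{step}
We attach placements to types. For the recorded overlap $o$ of type $(x,y,s)$ we have $-w(y)<s<w(x)$. We can therefore compute $m_*\ge|A|$ such that, for every recorded overlap and all $m\ge m_*$,
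\[
-\wt{h_m(y)}+P<\omega_o(m)<\wt{h_m(x)}-P.
\]
Indeed, each inequality concerns an explicit member of $\cE$ whose unique dominant term is a positive multiple of $\Lambda_m$.

By Step~1, \eqref{eq:same} holds for $m\ge|A|$ and any two overlaps of the same type. Let $o$ be any overlap of type $\tau=(x,y,s)$ and depth $k$, and suppose that $m\ge m_*$ and $m+k\in Z$. Then $-\wt{h_m(y)}<\omega_o(m)<\wt{h_m(x)}$, so the occurrences of $h_m(x)$ and $h_m(y)$ share a position. Hence $e_o(m)$ is the prefix of $h_m(x)$ of length $\ell_o(m)$, or the inverse of the prefix of $h_m(y)$ of length $-\ell_o(m)$. It depends only on $\tau$ and $m$, and we denote it by $\delta_\tau(m)$.

An overlap of depth at least $Q$ has two ancestors of the same type, possibly including itself. So its type $\tau$ occurs at arbitrarily large depths. As $Z$ is cofinite, $\delta_\tau(m)$ is defined for \emph{every} $m\ge m_*$.
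\end{step}

\begin{step}
For an overlap $o$ of type $\tau$ and depth $k\ge Q$, and for $n\ge m_*+k$, put
\[
\Theta_o(n)=\Theta(o,\delta_\tau(n-k),n-k).
\]
This equals $1$ when $n\in Z$. Let $o'$ be a descendant of $o$ of type $\tau'$, depth $k+d$, and address $(p_1,q_1)$. Given $m\ge m_*$, choose an overlap of type $\tau$ whose depth $k'$ satisfies $m+d+k'\in Z$. Applying \eqref{eq:descend} to it and to its descendant with the same address gives
\begin{equation}\label{eq:backward}
\delta_\tau(m+d)=h_m(p_1)\,\delta_{\tau'}(m)\,h_m(q_1)^{-1}\qquad(m\ge m_*).
\end{equation}
Hence $\Theta_o(n)=\Theta_{o'}(n)$ whenever both are defined.

The first and last overlaps of depth $Q$ lie in the common first and last letters of $U$ and $V$. For these two, $e_o(m)=1$ for large $m$. So $\ell_o(m)=0$ for $m\ge|A|$, and $\delta_\tau(m)=1$ for $m\ge m_*$. Their sequences $\Theta_o(n)$ are thus $1$ and $h_n(U)h_n(V)^{-1}$, respectively.
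\end{step}

\begin{step}
It remains to compute, for each pair of consecutive overlaps $o^-,o^+$ of depth $Q$, an index beyond which $\Theta_{o^-}(n)=\Theta_{o^+}(n)$. There are finitely many configurations, so we can find $k\ge Q$ and $d$ as in Lemma~\ref{l:junction}. Let $\tau^\pm$ be the types of $o_k^\pm$. For each $m_0$ with $m_*\le m_0<m_*+d$, apply that lemma with $\delta_0^\pm=\delta_{\tau^\pm}(m_0)$. By \eqref{eq:backward}, we have $\delta_j^\pm=\delta_{\tau^\pm}(m_j)$. So \eqref{eq:junction} is the equation $\Theta_{o^-}(m_j+k)=\Theta_{o^+}(m_j+k)$, which holds for all large $j$. The recursion computes an index from which it holds.

To carry this out, we run the recursion for each of the finitely many choices of placements $\delta_0^\pm$ in which the two words share a position, and take the largest result.\qedhere
\end{step}
\end{proof}

\section{Eventual periodicity}\label{sec:periodic}

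In this section we prove the following proposition, which answers Problem~\ref{prob:periodic}.

\begin{proposition}\label{prop:periodic}
Every equality set $Z(U,V)$ is eventually periodic.
\end{proposition}

If $Z$ is sparse, overlaps of different depths need not yield placements at the same index $m$, so Lemma~\ref{l:rigid} does not compare them. We compare them by expressing their placements as rational functions of $\bx_m$.

\subsection{Generic indices}
We first make the Zariski closure of the orbit irreducible, as in \cite[Section~4.3]{BHS}. The closures of the tails of the orbit stabilize at a closed set $W'$, and $\Phi(W')$ is dense in $W'$. So $\Phi$ permutes the irreducible components of $W'$, and it does so cyclically because a single orbit is dense. After discarding finitely many indices and restricting to each residue class modulo the number of components, we may assume that there is an irreducible variety $W$ which is the closure of every tail. The map $\Phi\colon W\to W$ is dominant.

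Call $\Sigma\subseteq\NN$ \emph{generic} if there are $c\in\NN$ and a non-empty open $O\subseteq W$ such that $\Sigma$ contains all large $m$ with $\bx_{m-c}\in O$. Replacing $O$ by its preimage increases $c$ by one. Thus translates and finite intersections of generic sets are generic. In particular, a generic set contains arbitrarily long intervals, so it meets every progression in an infinite set. By Lemma~\ref{l:window}, it also has bounded gaps.

A \emph{formula} is a partially defined sequence $\delta(m)=F(\bx_{m-c})$, where $F\colon O\to G$ is a morphism on a non-empty open $O\subseteq W$. The sequences $h_m(u)$ are formulas. So are products, inverses, and translates of formulas, after increasing $c$ if necessary. We write $\delta\equiv\delta'$ if the two formulas are given by the same rational map once they have been brought to a common $c$. Irreducibility gives a dichotomy: if $\delta\equiv\delta'$, then they agree at all large $m$ where both are defined, and otherwise they are defined and differ at all $m$ in a generic set. For example, the sets $\cA_z$ are generic.

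Suppose that $\delta(m+d)\equiv h_m(p)\delta(m)h_m(q)^{-1}$, and put $m_j=m_0+jd$. Iterating this identity of rational maps and then evaluating, we get
\begin{equation}\label{eq:iterate}
\delta(m_j)=h_{m_{j-1}}(p)\cdots h_{m_0}(p)\;\delta(m_0)\;\bigl(h_{m_{j-1}}(q)\cdots h_{m_0}(q)\bigr)^{-1}
\end{equation}
whenever $\delta$ is defined at $m_0$ and $m_j$, even if it is undefined in between.

\begin{lemma}\label{l:formula}
In the setting of Section~\ref{sec:overlaps}, let $\epsilon>0$. There are a finite set $\Delta$ of formulas and a generic set $\Sigma$ with the following property. If $o$ is an overlap of depth $k$ and size at least $\epsilon$, then for all large $m\in\Sigma$ with $m+k\in Z$, we have $e_o(m)=\delta(m)$ for some $\delta\in\Delta$.
\end{lemma}

\begin{proof}
Let $\eta$ and $c$ be given by Lemma~\ref{l:rigid} for $a/3$. Give a large overlap of type $(x,y,s)$ the color $(x,y,\lfloor s/\eta\rfloor)$. There are finitely many colors, say $H$. Put $C=2b(H+1)$, and choose $c_1<c_2$ with
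\[
\kappa\lambda^{c_1}>C,\qquad \epsilon\lambda^{c_2}\ge(H+1)(C+2b\lambda^{c_1+1}).
\]
Let $\Sigma$ consist of those $m$ for which $m-c_2-c$ and $m-c_2+c_1$ lie in $\cA_z$ for every wild $z\in X$.

Let $x,y$ be the letters of $o$, and measure lengths in units of $\lambda^{-k-c_2}$. Inside $o$, choose $H+1$ intervals of length $C$, separated by intervals of length $2b\lambda^{c_1+1}$. Each chosen interval contains $H+1$ tiles of $U$ of depth $k+c_2$. By Lemma~\ref{l:large}, two of these tiles contain large overlaps of the same color. This repeated color is the same for two of the chosen intervals. We obtain descendants $o_1,o_2,o_3$ of one color, listed from left to right, with $o_1,o_2$ in one interval and $o_3$ in a later one.

Let $(p_i,q_i)$ be their addresses, and write $p_i=p_1u_i$ and $q_i=q_1v_i$ for $i=2,3$. Then $0<w(u_2)\le C$. A separating interval contains a tile of depth $k+c_2-c_1-1$, so $u_3$ has a factor $\phi^{c_1}(z)$ with $z\in X$ wild.

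Put $m'=m-c_2$, and write $\bar u=h_{m'}(u)$. By Lemma~\ref{l:rigid}, the three elements $e_{o_i}(m')$ have a common value $\theta$. Thus $\bar u_i\theta=\theta\bar v_i$, that is, $T(\bar u_i)=T(\bar v_i)$ and
\begin{equation}\label{eq:cramer}
(T(\bar v_i)-1)\,S(\theta)-S(\bar v_i)\,T(\theta)=-S(\bar u_i)\qquad(i=2,3).
\end{equation}
If $\bar u_2$ and $\bar u_3$ commuted, then $h_{m'+c_1}(z)$ would be a factor of a power of $\bar u_2$. Since $\wt{\bar u_2}\le(C+o(1))\Lambda_{m'}$, this would contradict Lemma~\ref{l:aperiodic}. So their conjugates $\bar v_2$ and $\bar v_3$ do not commute either. The determinant of \eqref{eq:cramer} is $\pm(S(\bar v_2\bar v_3)-S(\bar v_3\bar v_2))$, which is therefore non-zero.

Cramer's rule now gives a formula for $\theta$, and hence for $e_o(m)=\bar p_1\theta\bar q_1^{-1}$. It depends only on six factors of $\phi^{c_2}(x)$ and $\phi^{c_2}(y)$, so it belongs to a finite set independent of $o$.
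\end{proof}

Given $\Delta$ and $\Sigma$ as in the lemma and $K\in\NN$, consider the finitely many relations
\begin{equation}\label{eq:relations}
\delta(m-i)=h_{m-i-d}(p_1)\,\delta'(m-i-d)\,h_{m-i-d}(q_1)^{-1},
\end{equation}
where $\delta,\delta'\in\Delta$, $0\le i<i+d\le K$, and $p_1,q_1$ are prefixes of words in $\phi^d(X)$. Call $m$ \emph{good} if $m-K,\dots,m\in\Sigma$ and every relation \eqref{eq:relations} that holds at $m$ is an identity of formulas. By the dichotomy, the good indices form a generic set. Call a depth $k$ \emph{good} if $n-k$ is good for infinitely many $n\in Z$. Generic sets have bounded gaps, so if $Z$ is infinite, the good depths have bounded gaps as well.

\subsection{Completing the proof of Proposition~\ref{prop:periodic}}

\begin{proof}[Proof of Proposition~\ref{prop:periodic}]
We use induction on the number of wild letters. We may assume that the system is normal and that $W$ is as above. We suppose that $Z$ is infinite and show that it is cofinite. By Proposition~\ref{prop:tame}, we may assume that we are in the setting of Section~\ref{sec:overlaps}.

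\setcounter{step}{0}
\begin{step}
Only finitely many types occur. To see this, apply Lemma~\ref{l:formula} with $\epsilon=a/3$, and put $K=|X|^2|\Delta|$. Let $o_0$ be a large overlap at a good depth $k$. Choose large overlaps $o_1,\dots,o_K$, each a child of the preceding one. For each large $n\in Z$ with $n-k$ good, two of these overlaps, say $o_i$ and $o_{i+d}$, have the same letters, and their placements at $n-k-i$ and $n-k-i-d$ are given by the same $\delta\in\Delta$. We keep infinitely many $n$ for which $i$, $d$, $\delta$, and the residue of $n$ modulo $d$ are the same.

Let $(x,y,s)$ be the type of $o_i$, let $p,q$ be its prefixes, and let $(p_1,q_1)$ be the address of $o_{i+d}$ in $o_i$. By goodness, $\delta(m+d)\equiv h_m(p_1)\delta(m)h_m(q_1)^{-1}$. Write the retained values of $n-k-i$ as $m_j=m_0+jd$, where $m_0$ is the least of them. By \eqref{eq:iterate}, the two words
\[
h_{m_j}(p)\,h_{m_{j-1}}(p_1)\cdots h_{m_0}(p_1)\quad\text{and}\quad h_{m_j}(q)\,h_{m_{j-1}}(q_1)\cdots h_{m_0}(q_1)
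\]
differ by right multiplication by $\delta(m_0)$, which is a fixed word or the inverse of one. Their weights therefore differ by $O(1)$. Divide by $\Lambda_{m_j}$ and let $j\to\infty$. Since $\Lambda_{m-l}\le\lambda^{-l}\Lambda_m$, we may pass to the limit term by term, and we obtain
\[
s=\frac{w(p_1)-w(q_1)}{\lambda^d-1}.
\]
As $i,d\le K$, this and \eqref{eq:type} put the type of $o_0$ in a finite set independent of $k$. By Lemma~\ref{l:large}, only finitely many types occur at good depths. These depths have bounded gaps, so the claim follows.
\end{step}

\begin{step}
Let $Q$ be the number of types, and let $\epsilon$ be their least size. Apply Lemma~\ref{l:formula} again, with this $\epsilon$, and adjoin the constant formula $1$ to $\Delta$. Put $K=4Q^2|\Delta|^2$, and choose a depth $k$ which is good for these new data.

There is an infinite set $Z'\subseteq Z$, contained in one residue class modulo $K!$, such that $n-k$ is good for all $n\in Z'$, and such that each overlap $o$ of depth $l\in[k,k+K]$ has a formula $\delta_o\in\Delta$ with
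\[
e_o(n-l)=\delta_o(n-l)\qquad(n\in Z').
\]
For the first and last overlaps of depth $k$ we take $\delta_o=1$. Define formulas
\[
\Theta_o(n)=\Theta(o,\delta_o(n-l),n-l).
\]
They equal $1$ on $Z'$. By \eqref{eq:descend} and goodness, $\Theta_o\equiv\Theta_{o'}$ whenever $o'$ is a descendant of $o$ in this range of depths.
\end{step}

\begin{step}
Let $o^-,o^+$ be consecutive overlaps of depth $k$. By the choice of $K$, there are depths $l<l+d$ in $[k,k+K]$ at which their common endpoint has the same configuration and the adjacent overlaps have the same formulas $\delta^-,\delta^+$. Apply Lemma~\ref{l:junction} at depth $l$, with $m_0=\min Z'-l$ and $\delta_0^\pm=\delta^\pm(m_0)$. By goodness and \eqref{eq:iterate}, we have $\delta_j^\pm=\delta^\pm(m_j)$ whenever the latter is defined.

Hence \eqref{eq:junction} holds for the infinitely many $j$ with $m_j+l\in Z'$. By induction, it holds on a progression. So $\Theta_{o_l^-}$ and $\Theta_{o_l^+}$ agree wherever they are defined on some progression. They cannot then differ on a generic set, and therefore
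\[
\Theta_{o^-}\equiv\Theta_{o_l^-}\equiv\Theta_{o_l^+}\equiv\Theta_{o^+}.
\]
Passing from the first overlap of depth $k$ to the last, we find that $1\equiv h_n(U)h_n(V)^{-1}$. Both sides are defined everywhere, so $Z$ is cofinite.\qedhere
\end{step}
\end{proof}

\section{Bounding the period: Proof of Theorem~\ref{thm:main}}\label{sec:period}

The period obtained in Section~\ref{sec:periodic} involves the number of components of an orbit closure, which we have not computed. We now bound the period by linear algebra. Let $\mu(D)$ be the least common multiple of the orders of all roots of unity of degree at most $D$ over $\QQ$. Put
\[
D=2^N,\qquad M_1=D!\,\mu(D!),\qquad M(N)=\mu(N!)\,M_1.
\]

\begin{proposition}\label{prop:period}
If $|A|\le N$ and $Z(U,V)$ contains the progression $i+r\NN$, then it contains all large $n\equiv i\pmod{M(N)}$.
\end{proposition}

\begin{proof}
Restricting to the class of $i$ modulo $\mu(N!)$, we may assume (N2) and prove the assertion with $M_1$ in place of $M(N)$. By Theorem~\ref{thm:SML}, $|h_m(U)|=|h_m(V)|$ for large $m$. So for large $m$, membership in $Z$ is equivalent to the vanishing of $E(m)=S(h_m(U))-S(h_m(V))$.

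We work in the ring of sequences in $\QQ(t)$ modulo eventually zero sequences, with its shift automorphism $\sigma$. Consider the $\QQ$-linear combinations of the sequences $t^{e(m)}$, where $e\in\cE$ is eventually integer-valued. By Theorem~\ref{thm:SML}, distinct exponents agree only finitely often, so every non-zero combination is eventually non-zero. Their quotients therefore form a subfield $\cK$, of which $\sigma$ is an automorphism. An element of $\cK$ that takes one value infinitely often is constant. In particular, the fixed field of $\sigma^r$ in $\cK$ is $\QQ(t)$.

The $\cK$-span $\cV$ of the sequences $S(h_m(x))$, $x\in A$, contains $E$, is stable under $\sigma$, and has dimension at most $N$. Let $\cV_j$ be the subspace of sequences vanishing at all large $m\equiv j\pmod r$. Then $\sigma\cV_j=\cV_{j-1}$. It suffices to prove that $\sigma^{M_1}\cV_i=\cV_i$, for then $E\in\cV_{i+jM_1}$ for all $j$.

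Let $e=\dim\cV_i$, and let $v$ span the line $\bigwedge^e\cV_i$ in $\cW=\bigwedge^e\cV$. Then $\dim\cW\le D$, and $\sigma^rv=fv$ for some $f\in\cK^\times$. For $g\in\cK^\times$, let $\cW_g$ be the $\QQ(t)$-space $\{u\in\cW:\sigma^ru=gu\}$. Applying $\sigma^r$ to a linear relation of minimal length gives two facts. First, elements of $\cW_g$ that are independent over $\QQ(t)$ are independent over $\cK$. Second, if non-zero elements of $\cW_{g_0},\dots,\cW_{g_l}$, one from each, are dependent over $\cK$, then $g_j/g_{j'}=g/\sigma^r(g)$ for some $j>j'$ and some $g\in\cK^\times$.

Apply the second fact to $v,\sigma v,\dots,\sigma^Dv$. We obtain $c$ with $1\le c\le D$ and $g\in\cK^\times$ such that $\sigma^c(f)/f=g/\sigma^r(g)$. Then $\psi=g\sigma^c$ is an injective $\QQ(t)$-linear endomorphism of $\cW_f$. By the first fact, $\dim\cW_f\le D$ and $\psi^rv\in\cK v\cap\cW_f=\QQ(t)v$.

Thus $\psi^r$ acts as a non-zero scalar on the subspace spanned by the $\psi^jv$. On this subspace, $\psi$ is diagonalizable over an extension of $\QQ(t)$ of degree at most $D!$, and the ratios of its eigenvalues are roots of unity. So $\psi^{\mu(D!)}$ acts as a scalar. It follows that $\sigma^{c\mu(D!)}$ preserves $\cK v$, and hence $\cV_i$. Since $c\mu(D!)$ divides $M_1$, we are done.
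\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $Z(U,V)$ contains infinitely many members of a class modulo $M(N)$, then by Proposition~\ref{prop:periodic} it contains a progression within that class. By Proposition~\ref{prop:period}, it contains all but finitely many members of the class. Theorem~\ref{thm:ultimate}, applied to the restriction of the system to the class, decides whether this happens.
\end{proof}

We end with two examples on the limits of these results. Skolem's problem asks whether a given linear recurrence sequence of integers has a zero.

\begin{example}\label{ex:skolem}
Write an integer linear recurrence sequence $(u_n)$ in terms of the powers of an integer matrix, and separate positive and negative contributions. This expresses $u_n$ as $|h_n(U)|-|h_n(V)|$ for a system with $|B|=1$. Then $Z(U,V)$ is the zero set of $(u_n)$. So deciding whether $Z(U,V)$ is non-empty is at least as hard as Skolem's problem, and Theorem~\ref{thm:infinite} contains the Berstel--Mignotte theorem.
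\end{example}

\begin{example}\label{ex:group}
Now let $\phi$ and $\alpha$ be homomorphisms of free groups, and let $\beta,\gamma$ be distinct free generators of the target. Given $(u_n)$, we can arrange that some generator $y$ has $h_n(y)=\beta^{u_n}$. Adjoin a generator $z$ with $\alpha(z)=\gamma$ and $\phi(z)=[z,y]$. If $h_n(z)\notin\langle\beta\rangle$ and $u_n\ne0$, then $h_{n+1}(z)$ is a non-trivial commutator, so it again lies outside $\langle\beta\rangle$. If $u_n=0$, then $h_m(z)=1$ for all $m>n$. Thus $h_n(z)$ is eventually trivial if and only if $(u_n)$ has a zero, and a version of Theorem~\ref{thm:ultimate} for free groups would solve Skolem's problem.
\end{example}

\begin{thebibliography}{99}

\bibitem{BGT} J.~P. Bell, D.~Ghioca, and T.~J. Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. \textbf{132} (2010), 1655--1675.

\bibitem{BHS} J.~P. Bell, F.~Hu, and M.~Satriano, \emph{Height gap conjectures, $D$-finiteness, and weak dynamical Mordell--Lang}, arXiv preprint, 2020.

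\bibitem{BM} J.~Berstel and M.~Mignotte, \emph{Deux propri\'et\'es d\'ecidables des suites r\'ecurrentes lin\'eaires}, Bull. Soc. Math. France \textbf{104} (1976), 175--184.

\bibitem{CLR} \'E.~Charlier, J.~Leroy, and M.~Rigo, \emph{Asymptotic properties of free monoid morphisms}, arXiv:1507.00206.

\bibitem{Cu} K.~Culik II, \emph{The ultimate equivalence problem for D0L systems}, Acta Inform. \textbf{10} (1978), 79--84.

\bibitem{CF} K.~Culik II and I.~Fri\v{s}, \emph{The decidability of the equivalence problem for D0L-systems}, Inform. and Control \textbf{35} (1977), 20--39.

\bibitem{Du} F.~Durand, \emph{Decidability of the HD0L ultimate periodicity problem}, RAIRO Theor. Inform. Appl. \textbf{47} (2013), 201--214.

\bibitem{Ho00} J.~Honkala, \emph{A short solution for the HDT0L sequence equivalence problem}, Theoret. Comput. Sci. \textbf{244} (2000), 267--270.

\bibitem{Ho12} J.~Honkala, \emph{Equality sets of morphic word sequences}, Internat. J. Found. Comput. Sci. \textbf{23} (2012), 1749--1766.

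\bibitem{Ho17} J.~Honkala, \emph{D0L sequences and their equality sets}, Fund. Inform. \textbf{154} (2017), 201--206.

\bibitem{Ho18} J.~Honkala, \emph{Equality sets of binary D0L sequences}, Theoret. Comput. Sci. \textbf{740} (2018), 63--67.

\bibitem{Le} C.~Lech, \emph{A note on recurring series}, Ark. Mat. \textbf{2} (1953), 417--421.

\bibitem{Mi} I.~Mitrofanov, \emph{A proof for the decidability of HD0L ultimate periodicity}, arXiv:1110.4780.

\bibitem{Ru} K.~Ruohonen, \emph{Equivalence problems for regular sets of word morphisms}, in: The Book of L, Springer, Berlin, 1986.

\bibitem{So} B.~Solomyak, \emph{Dynamics of self-similar tilings}, Ergodic Theory Dynam. Systems \textbf{17} (1997), 695--738.

\end{thebibliography}

\end{document}
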